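\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremProduct}{Theorem~\ref{thm:product}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ninv}{noninv}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Commuting symmetrized shuffling operators]{A constant term proof of commutativity for symmetrized shuffling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le k\le n$, let $\nu_{(k,1^{n-k})}$ be the matrix, indexed by the
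symmetric group $\symm_n$, whose $(u,v)$-entry counts the increasing
subsequences of length $k$ in $v^{-1}u$. Reiner, Saliola and Welker proved that
these matrices commute, and asked for a better, possibly noninductive, proof.
We give a one-page proof that uses no induction and no tool beyond the
binomial theorem. It writes each entry of the product of two generating
functions $\nu(x)\nu(y)$ as a sum of constant terms that depend only on $x+y$
and $xy$.

An independent short argument, based on Pieri's rule, proves the commutativity
again, together with Lafreni\`ere's theorem that all eigenvalues are integers.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to make the commutativity of a family of card-shuffling
matrices visible from a single formula. We first recall the family and what is
known about it.

\subsection{The family of matrices}

For $w$ in the symmetric group $\symm_n$ and $0\le k\le n$, let $\ninv_k(w)$
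count the sequences $i_1<\cdots<i_k$ in $[n]:=\{1,\ldots,n\}$ that satisfy
$w(i_1)<\cdots<w(i_k)$. In particular $\ninv_0(w)=1$. Let
$\nu_k=\nu_{(k,1^{n-k})}$ be the $\symm_n\times\symm_n$ matrix with entries
\[
  (\nu_k)_{u,v}:=\ninv_k(v^{-1}u).
\]
It represents right multiplication by $\sum_w\ninv_k(w)\,w$ on the group
algebra. Up to a scalar, it is also the transition matrix of the shuffle that
draws $n-k$ random cards from a deck and returns them to random places. The
following is the main commutativity theorem of Reiner, Saliola and Welker
\cite[Theorem~1.1]{RSW}.

\begin{Theorem}\label{thm:commute}
For every $n$ and all $k,\ell$ in $[n]$, one has $\nu_k\nu_\ell=\nu_\ell\nu_k$.
\end{Theorem}

Their proof \cite[\S6.1]{RSW} expresses the entries of $\nu_k\nu_\ell$ through
products of binomial coefficients, and then runs an induction, with four
subcases, over ``divided permutations''. It is followed by the problem of
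finding a more enlightening, perhaps noninductive, argument. Dieker and Saliola
\cite{DS} determined the eigenspaces of the random-to-random operator
$\nu_{n-1}$ and pointed out that their results lead to another proof.
Lafreni\`ere \cite{LafThesis} gave a proof by extending their methods to all $k$.

The simplest earlier proof that we know is due to Brauner, Commins, Grinberg
and Saliola \cite[Theorem~4.1]{BCGS}. It is an induction on $n$, and rests on a
recursion \cite[Theorem~3.1]{BCGS} that links the operators for $\symm_n$ and
$\symm_{n-1}$ through a Jucys--Murphy element. Their proof also covers the Hecke
algebra, which we do not treat. They record Reiner's request for a conceptual,
non-recursive explanation as still open \cite[\S1]{BCGS}.

\subsection{Multiplying two generating functions}

Collect the whole family into
\[
  \nu(x):=\sum_{k=0}^n\nu_k\,x^k .
\]
We will prove the following sharper statement, by means of the explicit formula
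\eqref{eq:formula}.

\begin{Theorem}\label{thm:product}
Every entry of $\nu(x)\nu(y)$ is a polynomial in $x+y$ and $xy$ with
nonnegative integer coefficients.
\end{Theorem}

Exchanging $x$ and $y$ then shows that $\nu(x)\nu(y)=\nu(y)\nu(x)$, and the
coefficient of $x^ky^\ell$ in this identity is Theorem~\ref{thm:commute}.

The proof begins with the same count of shuffles as in \cite[\S6.1]{RSW}, which
we rederive. The new step is to write the resulting binomial coefficients as
constant terms. The sum to be analyzed then factors, with one factor for each
letter, and a rescaling of variables makes every factor symmetric in $x$ and $y$.

\subsection{Integer eigenvalues}

The next statement was \cite[Conjecture~1.2]{RSW}. The case $k=n-1$ was
conjectured by Uyemura-Reyes \cite{UR} and settled in \cite{DS}. The general case
is due to Lafreni\`ere \cite{Laf,LafThesis}; see also \cite{BCGS}.

\begin{Theorem}\label{thm:integral}
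All eigenvalues of the matrices $\nu_k$ are integers.
\end{Theorem}

Those proofs proceed by computing the eigenvalues. As a supplement, we show that
the computation can be avoided: the group algebra is a sum of multiplicity-free
submodules, each stable under all the $\nu_k$. This yields
Theorem~\ref{thm:integral} and a second proof of Theorem~\ref{thm:commute}.

\subsection{Outline of the paper}

The complete proof of Theorems~\ref{thm:commute} and~\ref{thm:product} is in
\S\ref{sec:ct}. The supplement is in \S\ref{sec:pieri}, which shares with
\S\ref{sec:ct} only the setup of \S\ref{subsec:words}.

\section{The constant term argument}\label{sec:ct}

\subsection{The operators in terms of words}\label{subsec:words}

Identify $u$ in $\symm_n$ with the word $u(1)\cdots u(n)$. For $K\subseteq[n]$,
let $u|_K$ be the subword formed by the letters that lie in $K$.

\begin{Definition}
Let $P_K$ be the $\symm_n\times\symm_n$ matrix whose $(u,v)$-entry is $1$ if
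$u|_K=v|_K$, and $0$ otherwise.
\end{Definition}

The permutation $v^{-1}u$ increases along $i_1<\cdots<i_k$ exactly when the
letters $u(i_1),\ldots,u(i_k)$ occur in this same order in $v$. Therefore
\begin{equation}\label{eq:nu}
  \nu_k=\sum_{|K|=k}P_K .
\end{equation}

\subsection{Proof of Theorems~\ref{thm:commute} and~\ref{thm:product}}

We saw in the introduction that the first theorem follows from the second, which
we restate.

\begin{TheoremProduct}
Every entry of $\nu(x)\nu(y)$ is a polynomial in $x+y$ and $xy$ with
nonnegative integer coefficients.
\end{TheoremProduct}

\begin{proof}
By \eqref{eq:nu}, the $(u,v)$-entry is
$\sum_{K,L\subseteq[n]}x^{|K|}y^{|L|}(P_KP_L)_{u,v}$, where
\[
  (P_KP_L)_{u,v}=\#\{w\in\symm_n:\ w|_K=u|_K\text{ and }w|_L=v|_L\}.
\]
Fix $I\subseteq J\subseteq[n]$, and let $F_{I,J}$ be the part of this sum with
$K\cap L=I$ and $K\cup L=J$. It is enough to prove the assertion for each
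$F_{I,J}$. We may assume $u|_I=v|_I$, since otherwise no $w$ qualifies and
$F_{I,J}=0$.

In any word containing them, the letters of $I$ separate the other letters into
\emph{gaps}, numbered $0,1,\ldots,|I|$ from the left. For $a\notin I$, let
$\alpha(a)$ be the number of its gap in $u$, and $\beta(a)$ the number of its
gap in $v$. These numbers do not depend on $K$ and $L$.

\medskip\noindent{\sf Step 1: Count the words $w$.}
The conditions on $w$ involve only $w|_J$, and each ordering of $J$ arises from
$n!/|J|!$ permutations $w$. The conditions say that $w|_I=u|_I$ and that, for
each $g$, gap $g$ of $w|_J$ is a shuffle of gap $g$ of $u|_K$ with gap $g$ of
$v|_L$. The two words being shuffled have no letter in common, and their lengths are
\[
  p_g:=\#\{a\in K\setminus I:\alpha(a)=g\},\qquad
  q_g:=\#\{a\in L\setminus I:\beta(a)=g\}.
\]
Now $\binom{p+q}{q}$ is the constant term of
$z^{-q}(1+z)^{p+q}=(1+z)^p(1+1/z)^q$. Take one variable $z_g$ for each gap, and
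write $\CT$ for the constant term in all of these variables. Then
\[
  (P_KP_L)_{u,v}
  =\frac{n!}{|J|!}\prod_{g}\binom{p_g+q_g}{q_g}
  =\frac{n!}{|J|!}\,\CT\prod_{a\in K\setminus I}\bigl(1+z_{\alpha(a)}\bigr)
      \prod_{a\in L\setminus I}\Bigl(1+\frac1{z_{\beta(a)}}\Bigr).
\]

\medskip\noindent{\sf Step 2: Sum over $K$ and $L$.}
Choosing $(K,L)$ means placing each letter of $J\setminus I$, independently, in
exactly one of $K$ and $L$. Hence
\[
  F_{I,J}=\frac{n!}{|J|!}\,(xy)^{|I|}\,\CT\prod_{a\in J\setminus I}
   \Bigl(x+xz_{\alpha(a)}+y+\frac{y}{z_{\beta(a)}}\Bigr).
\]
Rescaling the variables does not change a constant term. Replacing every $z_g$
by $z_g/x$ gives
\begin{equation}\label{eq:formula}
  F_{I,J}=\frac{n!}{|J|!}\,(xy)^{|I|}\,\CT\prod_{a\in J\setminus I}
   \Bigl((x+y)+z_{\alpha(a)}+\frac{xy}{z_{\beta(a)}}\Bigr),
\end{equation}
which is a polynomial in $x+y$ and $xy$ with nonnegative integer coefficients.
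\end{proof}

\begin{Example}
Take $u=1234$, $v=1324$, $I=\{3\}$ and $J=[4]$. The letters $1,2,4$ have
$(\alpha,\beta)=(0,0),(0,1),(1,1)$. With $s=x+y$ and $t=xy$, formula
\eqref{eq:formula} reads
\begin{align*}
  F_{I,J}&=t\,\CT\Bigl(s+z_0+\frac t{z_0}\Bigr)\Bigl(s+z_0+\frac t{z_1}\Bigr)
                 \Bigl(s+z_1+\frac t{z_1}\Bigr)\\
         &=t(s^3+2st)=x^4y+5x^3y^2+5x^2y^3+xy^4 .
\end{align*}
The two coefficients equal to $5$ count the words in the last two columns below.
\[
\begin{array}{cccc}
\toprule
K&L&w\text{ counted by }(P_KP_L)_{u,v}&w\text{ counted by }(P_LP_K)_{u,v}\\
\midrule
\{1,3\}&\{2,3,4\}&1324&1234,\ 2134\\
\{2,3\}&\{1,3,4\}&1234,\ 2134&1324,\ 1342\\
\{3,4\}&\{1,2,3\}&1324,\ 1342&1234\\
\bottomrule
\end{array}
\]
The first row shows that the individual matrices $P_K$ need not commute.
\end{Example}

The proof suggests a question.

\begin{Problem}
Is there an analogue of \eqref{eq:formula} for the $q$-deformed operators of
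\cite{BCGS}?
\end{Problem}

\section{Integer eigenvalues from Pieri's rule}\label{sec:pieri}

Besides Maschke's theorem and Schur's lemma, this section uses two classical
facts; see \cite[Chapter~2]{JK}.
\begin{enumerate}
\item[(i)] Every irreducible $\QQ\symm_n$-module is absolutely irreducible, so
its endomorphisms are the rational scalars.
\item[(ii)] (Pieri's rule.) Let $U$ be the irreducible $\QQ\symm_m$-module of
shape $\mu$, with $m\le n$. Then
$\Ind_{\symm_m\times\symm_{n-m}}^{\symm_n}(U\otimes\mathbf 1)$ is the direct sum
of the irreducibles of shape $\lambda\vdash n$ for which $\lambda/\mu$ is a
horizontal strip, each occurring once.
\end{enumerate}

\subsection{Deleting and inserting letters}

For $A\subseteq[n]$, let $M_A$ be the $\QQ$-vector space whose basis consists of
the orderings of $A$, viewed as words, and write $A^c:=[n]\setminus A$. The group
$\symm_n$ acts on $M:=\bigoplus_A M_A$ by renaming letters. The matrices $\nu_k$
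act on $M_{[n]}=\QQ\symm_n$ and commute with this action.

\begin{Definition}
For $a$ in $[n]$, let $\partial_a\colon M\to M$ delete the letter $a$ from a word,
giving $0$ if $a$ is absent. Its transpose $\sigma_a$ sends a word to the sum of
all ways of inserting $a$, giving $0$ if $a$ is already present. Set
\[
  Z_A:=\{f\in M_A:\ \partial_af=0\text{ for all }a\}.
\]
\end{Definition}

The $\partial_a$ commute with each other, and hence so do the $\sigma_a$. Write
$\partial_S$ and $\sigma_S$ for their products over $a\in S$. For $w$ in $\symm_n$
one has $w\partial_S=\partial_{w(S)}w$ and $w\sigma_S=\sigma_{w(S)}w$. In
particular, $Z_A$ is a module for the group $\symm_A$ of permutations of $A$.
Moreover,
\begin{equation}\label{eq:P}
  P_K=\sigma_{K^c}\,\partial_{K^c}\qquad\text{on }M_{[n]}.
\end{equation}
These operators and the following relation between them are taken from \cite{DS}.

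\begin{Lemma}\label{lem:relation}
For $h$ in $M_B$,
\[
  \partial_a\sigma_bh=
  \begin{cases}
    (|B|+1)\,h&\text{if }b\notin B\text{ and }a=b,\\
    \sigma_b\partial_ah+(a\;b)\,h&\text{if }b\notin B\text{ and }a\in B,\\
    0&\text{otherwise.}
  \end{cases}
\]
\end{Lemma}

\begin{proof}
Only the middle case needs comment. Let $h$ be a word. The places for inserting
$b$ into $h$ correspond to the places for inserting $b$ into $\partial_ah$, except
that the two places next to $a$ merge into one. The one extra term is $h$ with $a$
replaced by $b$, which is the image of $h$ under the transposition $(a\;b)$.
\end{proof}

\subsection{Multiplicity-free stable submodules}

Given $A\subseteq[n]$ and an irreducible $\QQ\symm_A$-submodule $U$ of $Z_A$, let
$\widehat U$ be the $\QQ\symm_n$-submodule of $M_{[n]}$ generated by
$\sigma_{A^c}U$.

\begin{Proposition}\label{prop:stable}
Each $\widehat U$ is multiplicity-free and stable under every $\nu_k$. Together
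the $\widehat U$ span $M_{[n]}$.
\end{Proposition}

\begin{proof}
The map $\sigma_{A^c}$ commutes with $\symm_A\times\symm_{A^c}$, and $\symm_{A^c}$
acts trivially on $U$. So $\widehat U$ is a quotient of
$\Ind_{\symm_A\times\symm_{A^c}}^{\symm_n}(U\otimes\mathbf 1)$, which is
multiplicity-free by (ii).

For stability, let $N\subseteq M$ be spanned by all vectors $\sigma_Swf$ with
$S\subseteq[n]$, $w\in\symm_n$ and $f\in U$. Each of these lies in a single $M_B$,
and the nonzero ones in $M_{[n]}$ have the form
$\sigma_{w(A^c)}wf=w\sigma_{A^c}f$. Thus $N\cap M_{[n]}=\widehat U$. Clearly $N$ is
stable under $\symm_n$ and under each $\sigma_b$. We check that
$\partial_a\sigma_Swf\in N$ by induction on $|S|$. For $S=\varnothing$ this vector
is $0$, because $f\in Z_A$. Otherwise pick $b\in S$ and put
$h=\sigma_{S\setminus\{b\}}wf$. Both $h$ and $\partial_ah$ lie in $N$, so
Lemma~\ref{lem:relation} puts $\partial_a\sigma_bh$ in $N$. By \eqref{eq:nu} and
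\eqref{eq:P}, every $\nu_k$ therefore preserves $N\cap M_{[n]}=\widehat U$.

Finally, use the inner product in which the words are orthonormal. Since
$\sigma_a$ is the transpose of $\partial_a$, the space $Z_A$ is the orthogonal
complement in $M_A$ of $\sum_{a\in A}\sigma_aM_{A\setminus\{a\}}$. Hence
\[
  M_A=Z_A+\sum_{a\in A}\sigma_aM_{A\setminus\{a\}},
\]
and iterating gives $M_{[n]}=\sum_A\sigma_{A^c}Z_A$. Each $Z_A$ is a sum of
irreducible submodules $U$, so the $\widehat U$ span.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integral} and second proof of
Theorem~\ref{thm:commute}}

What remains is the argument behind the eigenvalue integrality principle of
\cite[Proposition~1.3]{RSW}. Each $\nu_k$ restricts to an endomorphism of the
multiplicity-free module $\widehat U$. By Schur's lemma and (i), it acts on each
irreducible summand of $\widehat U$ as a rational scalar.
Proposition~\ref{prop:stable} thus shows that $\QQ\symm_n$ is spanned by common
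eigenvectors of the $\nu_k$ with rational eigenvalues. In particular the $\nu_k$
commute. Their eigenvalues are rational roots of monic integer polynomials, and
so are integers. \qed

\section{Acknowledgements}

Grouping the pairs $(K,L)$ by intersection and union, and counting shuffles gap by
gap, are ideas of Reiner, Saliola and Welker \cite[\S6.1]{RSW}. Writing binomial
coefficients as constant terms is a classical device, treated at length by
Egorychev \cite{Ego}. In \S\ref{sec:pieri}, the plan of building eigenvectors from
kernels by inserting letters comes from Dieker and Saliola \cite{DS} and
Lafreni\`ere \cite{LafThesis}. The modules induced from these kernels already
appear as filtration factors in \cite[\S6.8]{RSW}.

\end{document}
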